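\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Ph}{\widehat{\mathbb P}}
\newcommand{\w}{\omega}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\DLR}{\mathrm{DLR}}
\DeclareMathOperator{\ext}{ext}

\title[Rooted Gibbs-DLR measures beyond the plane]{Extremal Rooted Gibbs-DLR Measures of Directed Polymers Beyond the Plane}
\author{Claude}
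\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The extremal rooted Gibbs-DLR measures of the planar directed polymer form a compact set, and the analogy with geodesics suggests that this should persist in higher dimensions. We show that it does not. Fix an inverse temperature $\beta>0$ and any non-degenerate integrable i.i.d.\ weights with an exponential moment of some order larger than $\beta$. In all sufficiently high dimensions, the set of extremal rooted Gibbs-DLR measures is almost surely not closed, and not even $\sigma$-compact. The reason is a family of extremal measures whose paths take exactly one step in a given coordinate direction, at a time whose tail can decay arbitrarily slowly. We construct them by planting an infinite chain of favorable segments in the environment in a way that keeps its law absolutely continuous.

In the other direction, we give a proof of closedness and total ordering in dimension two which does not use planarity. It applies to steps of any finite range, in every deterministic environment of vertex weights.
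\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
To describe the infinite-volume Gibbs-DLR measures of a model, it is enough to describe the extremal ones. For a directed polymer rooted at a lattice site, the extremal measures make up the minimal Martin boundary of the polymer transfer operator. Equivalently, they index the minimal nonnegative solutions of a discrete stochastic heat equation. Without disorder, de Finetti's theorem identifies them with the random walks with i.i.d.\ steps, so they form a compact simplex of directions. With disorder, the set is random, and it is natural to ask how much of this simple topology survives.

In the plane, a great deal survives. Janjigian, Rassoul-Agha, and Sepp\"al\"ainen \cite{JRS} proved that the extremal rooted measures of the polymer on $\Z^2$ form a closed and totally ordered set. Closedness is the basis of their proof of strong existence of the Busemann process. It is also the reason why the limits of Busemann measures at exceptional tilts are again extremal. They observe in \cite[Section 3.2]{JRS} that general convexity theory only makes the set of extreme points a $G_\delta$. They point out that the analogy with zero temperature, where a limit of geodesics is always a geodesic, may suggest closedness in higher dimensions as well, and they ask for a proof that avoids planarity.

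This paper shows that the obstruction is the dimension. Our main result, Theorem \ref{thm:main}, covers every non-degenerate i.i.d.\ weight distribution that satisfies a mild moment condition, at every positive temperature. In all sufficiently high dimensions, the extremal measures almost surely fail to form a closed set. In fact they do not form a countable union of closed sets, so the general $G_\delta$ bound cannot be improved. In particular, they admit no continuous parametrization by a $\sigma$-compact space. On the other hand, Theorem \ref{thm:2d} gives closedness and total ordering for two-dimensional polymers whose paths can cross without meeting.

The measures responsible for the failure have no planar counterpart. Their paths leave a coordinate hyperplane by a single step and stay in the adjacent hyperplane forever. They arise in weak disorder, where the polymer at a typical tilt behaves like a random walk. The effect is produced by tilts that depend on the environment.

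The scope of the result has two limits. The dimension threshold depends on the weight distribution and the temperature, and we do not decide closedness in low dimensions such as three. Also, our examples live on the boundary of the simplex of directions. We prove nothing about closedness among measures with interior directions, or about extremality of shift-covariant measures in higher dimensions.

\subsection{Connections to some prior works}
Rooted Gibbs-DLR measures of general planar polymers were first studied systematically in \cite{JR}. It is shown there that, for i.i.d.\ weights, a planar Gibbs path cannot leave an axis and then stay on a parallel line. Shift-covariant Gibbs measures in all dimensions were constructed in \cite{GJR}. The closest work to ours is \cite{JRS}. Its authors have since proved that all nontrivial semi-infinite geodesics of the planar corner growth model are Busemann geodesics \cite{JRS2}.

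In high dimensions, the existing theory mostly concerns a fixed tilt in weak disorder. There the polymer is diffusive \cite{Bol,CY}, and uniqueness results for global solutions are available; see for instance \cite{HKN}. Outside the $L^2$ phase, rare sites with very large partition functions are known to govern the fluctuations \cite{Junk}. Our construction uses sites of this kind, and chooses the tilt so as to line up infinitely many of them.

Several of our tools are classical. Proving that a planted structure is undetectable by a second moment bound goes back to Kahane and Peyri\`ere \cite{KP}; see \cite{ACHZ,BP} for planted trails in a random scenery. The $L^p$ estimate of Section \ref{sec:weak} follows the fractional moment method of Evans and Derrida \cite{ED}; compare the size-biasing argument of \cite{Bir}. The power law for products of weights along a segment is the Cram\'er--Kesten mechanism \cite{Kes}. The path switching in Section \ref{sec:2d} is a variant of that of Karlin and McGregor \cite{KM}.

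\subsection{Methodology and main proof ideas}
Take two parallel copies of a face $\Z^{d+1}$ of the lattice, called layers $0$ and $1$. A path from the origin to a point of layer $1$ at distance $t$ has about $t$ choices for the time at which it changes layers. Normally this time escapes to infinity with $t$. It stays tight if layer $1$ contains a chain of favorable spots such that the reward collected up to each spot exceeds the distance to the next one. If the reward only barely exceeds that distance, tightness barely holds.

We produce such spots from arbitrary weights by tilting the walk toward the $e_1$ axis. For a suitable tilt, a segment parallel to $e_1$ multiplies the weight of a path by $H$ with probability about $H^{-\alpha}$, where $1<\alpha\le3/2$. If $d$ is large, this tilt is still in weak disorder. A segment at distance $t$ attracts the polymer once $H$ is somewhat larger than $t^{d/2}$. This costs about $t^{-\alpha d/2}$ in probability, while about $t^{d}$ directions are available. Since $\alpha<2$, we can plant an infinite chain of segments along a hidden random direction and keep the law of the environment absolutely continuous.

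We place each segment after looking at the weights before it. This tunes the probability of a late change of layers to a prescribed order. We thereby obtain extremal measures for which the time of the change has an arbitrarily slow tail. Dini's theorem shows that a $\sigma$-compact set cannot contain all of these.

\subsection{Organization}
Section \ref{sec:notation} fixes notation and Section \ref{sec:results} states the results. Section \ref{sec:weak} contains the weak disorder estimates, and Section \ref{sec:plant} constructs and analyzes the planted environment. The high-dimensional theorems are proved in Section \ref{sec:proofs} and the two-dimensional theorem in Section \ref{sec:2d}. Appendix \ref{app:meas} deals with measurability, and Appendix \ref{app:aux} contains two elementary lemmas.

\section{Notation and setting}\label{sec:notation}
\subsection{Notation}
The standard basis of $\Z^D$ is $e_1,\dots,e_D$. For a vector $x$ with nonnegative entries, $|x|$ is the sum of the entries, and $\|\cdot\|$ is the maximum norm. Paths take steps in $\{e_1,\dots,e_D\}$. The space of infinite paths from the origin is compact in the product topology, and its coordinate process is $(X_n)_{n\ge0}$. Probability measures on it carry the weak topology, which is compact and metrizable. We write
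\[
\tau=\inf\{n\ge0:X_{n+1}-X_n=e_D\}.
\]
Note that $\{\tau<\infty\}=\{X_n\cdot e_D\ge1\text{ for all large }n\}$ is a tail event.

Constants $c,C>0$ may change from line to line. They may depend on $\beta$, the law of the weights, and the parameters chosen in Section \ref{sec:param}.

\subsection{Probability space hypotheses}
The environment is $\w=(\w_x)\in\Omega=\R^{\Z^D}$, with law $\bP$ and expectation $\E$. We complete the Borel $\sigma$-algebra under $\bP$. The inverse temperature $\beta\in(0,\infty)$ is fixed.

\begin{condition}\label{cond}
The weights are i.i.d.\ and not almost surely constant, $\E|\w_0|<\infty$, and $\E[e^{\beta'\w_0}]<\infty$ for some $\beta'>\beta$.
\end{condition}

\section{Models and main results}\label{sec:results}
\subsection{Rooted Gibbs-DLR measures}
For $y\in\Z^D_{\ge0}$, the polymer measure $Q_{0,y}$ gives a path $\pi$ from $0$ to $y$ probability proportional to $\exp\{\beta\sum_{v\in\pi\setminus\{y\}}\w_v\}$. A probability measure $\Pi$ on infinite paths from $0$ is a \emph{rooted Gibbs-DLR measure} if
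\[
\Pi(X_{0:n}=x_{0:n})=Q_{0,x_n}(x_{0:n})\,\Pi(X_n=x_n)
\]
for every finite path $x_{0:n}$ from $0$. The set of these measures is $\DLR^\w$, and $\ext\DLR^\w$ is its set of extreme points. We use the following standard facts; see \cite{Dyn} or \cite[Chapter 7]{Geo}. They also hold for the model of Section \ref{sec:2dresult}.
\begin{enumerate}[label={\rm(G\arabic*)}]
\item\label{G1} $\DLR^\w$ is compact and convex. It contains all limit points of $Q_{0,y}$ as $|y|\to\infty$. The set $\ext\DLR^\w$ is a $G_\delta$.
\item\label{G2} A measure $\Pi\in\DLR^\w$ is extremal if and only if its tail $\sigma$-algebra is trivial. This holds if and only if $Q_{0,X_n}(A)\to\Pi(A)$, $\Pi$-almost surely, for every cylinder event $A$.
\item\label{G3} Every $\Pi\in\DLR^\w$ is the barycenter of a probability measure on $\ext\DLR^\w$. By \ref{G2}, mutually singular measures on $\ext\DLR^\w$ have mutually singular barycenters.
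\end{enumerate}

\subsection{Failure of closedness in high dimensions}

\begin{theorem}\label{thm:main}
Assume Condition \ref{cond}. There is $D_0<\infty$, depending only on $\beta$ and the law of $\w_0$, such that the following hold for every $D\ge D_0$ and $\bP$-almost every $\w$.
\begin{enumerate}[label={\rm(\alph*)}]
\item The set $\ext\DLR^\w$ is not closed. Some sequence in it converges to a measure $\Pi$ with $0<\Pi(\tau<\infty)<1$.
\item The set $\ext\DLR^\w$ is not $\sigma$-compact.
\end{enumerate}
\end{theorem}

A Polish space that is not $\sigma$-compact contains a closed copy of the irrationals \cite[Theorem 7.10]{Kec}. Part (b) therefore puts such a copy inside the minimal Martin boundary.

Theorem \ref{thm:main} is deduced from the following existence result.

\begin{theorem}\label{thm:slow}
Assume Condition \ref{cond} and let $D\ge D_0$. Let $f:\N\to(0,\infty)$ be any deterministic function with $f(n)\to0$. For $\bP$-almost every $\w$, there is $\Pi\in\ext\DLR^\w$ under which the path almost surely takes exactly one $e_D$ step and
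\[
\varlimsup_{n\to\infty}\frac{\Pi(\tau>n)}{f(n)}=\infty.
\]
\end{theorem}

\begin{remark}
The theorems cover Bernoulli, uniform, and Gaussian weights at every $\beta>0$. Non-degeneracy is necessary, by de Finetti's theorem.
\end{remark}

\subsection{Closedness in two dimensions without planarity}\label{sec:2dresult}
Fix $R\in\N$. Consider integer sequences $(x_t)_{t\ge0}$ with $x_0=0$ and $x_{t+1}-x_t\in\{0,\dots,R\}$. Give a segment $x_{s:n}$ the weight
\[
\prod_{t=s}^{n-1}\exp\{\w_{t,x_t}+\eta_t(x_t,x_{t+1})\},
\]
where the $\w_{t,x}$ are arbitrary real numbers and $M=\sup|\eta|<\infty$. Let $Z_{s,n}(x,y)$ be the total weight of the segments from $x$ at time $s$ to $y$ at time $n$. Rooted Gibbs-DLR measures are defined as before. The planar polymer is the case $R=1$, $\eta=0$. For $R\ge2$, paths can cross without meeting, and ratios of partition functions need not be monotone.

We identify a Gibbs-DLR measure $\Pi$ with the function
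\[
h(t,x)=\Pi(X_t=x)/Z_{0,t}(0,x),\qquad 0\le x\le Rt.
\]
This identification is affine and turns weak convergence into pointwise convergence. Put $\Gamma=e^{4M}$ and write $h\preceq g$ if
\begin{equation}\label{eq:order}
h(t,x')\,g(t,x)\le\Gamma\,h(t,x)\,g(t,x')\qquad\text{for all }t\text{ and }0\le x<x'\le Rt.
\end{equation}

\begin{theorem}\label{thm:2d}
For every $R$, $\w$, and bounded $\eta$, the set of extremal rooted Gibbs-DLR measures of this model is closed, and $\preceq$ is a total order on it.
\end{theorem}

In the planar case this also removes the divergence condition on the environment under which closedness is proved in \cite{JRS}.

\section{Weak disorder near an axis}\label{sec:weak}
Condition \ref{cond} is in force in Sections \ref{sec:weak}--\ref{sec:proofs}.

\subsection{Choice of the tilts}\label{sec:param}
Let $Y_x=e^{\beta\w_x}/\E[e^{\beta\w_0}]$, and let $Y$ denote a generic copy. Then $\E Y=1$ and $\E|\log Y|<\infty$. Fix $1<p<\alpha\le3/2$ with $\alpha\beta<\beta'$, and set
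\[
q=(\E Y^\alpha)^{-1/\alpha}\in(0,1).
\]
The function $u\mapsto\log\E[(qY)^u]$ is strictly convex and vanishes at $0$ and $\alpha$. Hence
\begin{equation}\label{eq:q}
q^p\,\E Y^p<1\qquad\text{and}\qquad\mu:=\E[(qY)^\alpha\log(qY)]>0.
\end{equation}

For a probability vector $\theta=(\theta_1,\dots,\theta_{d+1})$, let $G_\theta(x)$ be the probability that the walk from $0$ with i.i.d.\ steps of law $\theta$ on $\{e_1,\dots,e_{d+1}\}$ visits $x$. By Stirling's formula, uniformly over compact sets of strictly positive $\theta$,
\begin{equation}\label{eq:lclt}
\begin{aligned}
G_\theta(x)&\le C|x|^{-d/2}&&\text{for all }x\ne0,\\
G_\theta(x)&\ge c|x|^{-d/2}&&\text{if }|x|\ge C\text{ and }\|x-|x|\theta\|\le|x|^{1/2}.
\end{aligned}
\end{equation}
Put $K_\theta=\theta_1^p+\sum_{x\notin\Z_{\ge0}e_1}G_\theta(x)^p$.

\begin{lemma}\label{lem:param}
There are $d\ge\max\{1000,4/(p-1)\}$ and a closed $(d-1)$-dimensional ball $\Theta$ of strictly positive probability vectors with $\theta_1=q$, such that
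\[
\kappa:=\E[Y^p]\,\sup_{\theta\in\Theta}K_\theta<1.
\]
\end{lemma}

\begin{proof}
Fix an integer $d_0\ge4/(p-1)$. Let $d$ be a multiple of $d_0$ and let $\theta^0=(q,\frac{1-q}d,\dots,\frac{1-q}d)$.

To visit a point $x\notin\Z_{\ge0}e_1$, the walk must take a step other than $e_1$ among its first $|x|$ steps. Conditioning on everything except the direction of the last such step gives $G_{\theta^0}(x)\le1/d$. Merging $e_2,\dots,e_{d+1}$ into $d_0$ groups of equal size and using \eqref{eq:lclt} gives $G_{\theta^0}(x)\le C_0|x|^{-d_0/2}$, with $C_0$ independent of $d$. Since $\sum_{|x|=n}G_{\theta^0}(x)=1$,
\[
K_{\theta^0}-q^p\le\sum_{n\ge1}\min\{d^{-1},C_0n^{-d_0/2}\}^{p-1}.
\]
The right side tends to $0$ as $d\to\infty$. By \eqref{eq:q}, we can fix a large $d$ with $K_{\theta^0}\E Y^p<1$. For this $d$, the map $\theta\mapsto K_\theta$ is continuous at $\theta^0$ by \eqref{eq:lclt} and dominated convergence. Take a small ball around $\theta^0$.
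\end{proof}

We fix such $d$ and $\Theta$ and set $D_0=d+2$. All estimates below are uniform in $\theta\in\Theta$, and we usually drop $\theta$ from the notation.

\subsection{Lower tails of partition functions}
For $x\le y$ in $\Z^{d+1}$, let
\[
W(x,y)=\theta^{y-x}\sum_{\pi:x\to y}\ \prod_{v\in\pi\setminus\{y\}}Y_v,\qquad\text{where }\theta^{u}=\prod_i\theta_i^{u_i}.
\]
Thus $\E W(x,y)=G(y-x)$. Set $\gamma=1/(2d+2)$ and $\psi(\delta)=(\log\frac1\delta)^{-\gamma}$ for $\delta\in(0,1)$. For small $\delta$, replacing $\delta$ by $C\delta$ or $\sqrt\delta$ changes $\psi(\delta)$ by a bounded factor. We use this without comment.

\begin{lemma}\label{lem:bridge}
If $n=|y|\ge C$, $\|y-n\theta\|\le\sqrt n$, and $1/n\le\delta<1$, then
\[
\bP\{W(0,y)\le\delta n^{-d/2}\}\le C\psi(\delta).
\]
\end{lemma}

\begin{proof}
We may assume that $\delta$ is small. Let $L=\lfloor1/\psi(\delta)\rfloor$, so that $1\le L\le\log n$. Call a vertex $v$ with $0\le v\le y$ \emph{inner} if $L\le|v|\le n-L$, and \emph{outer} otherwise. Let $\overline W$ be $W(0,y)$ with all outer weights replaced by $1$. We claim that
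\begin{equation}\label{eq:Lp}
\E[\overline W^{\,p}]\le G(y)^p+CL^{-1}n^{-pd/2}.
\end{equation}

Write $\overline W^{\,p}=\overline W\cdot\overline W^{\,p-1}$ and expand the first factor as a sum over paths $\pi$. Fix $\pi$. By Jensen's inequality, we may replace the weights off $\pi$ by $1$ in the second factor. Group the paths $\pi'$ of the second factor by the set $x_1<\dots<x_m$ of inner vertices that they share with $\pi$. Let $u_0,\dots,u_m$ be the increments of the sequence $0,x_1,\dots,x_m,y$.

The group with $m=0$ contributes at most $G(y)$. A group with $m\ge1$ contributes at most $\prod_{j=0}^mG(u_j)\prod_{j=1}^mY_{x_j}$. It is empty if $u_j\in\{2e_1,3e_1,\dots\}$ for some $0<j<m$, because both paths would then also share the vertices in between. Now use subadditivity of $t\mapsto t^{p-1}$, take expectations, and sum over $\pi$. This gives
\[
\E[\overline W^{\,p}]\le G(y)^p+\sum_{m\ge1}(\E Y^p)^m\sum_{u_0,\dots,u_m}\ \prod_{j=0}^mG(u_j)^p.
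\]
In the inner sum, $\sum_ju_j=y$, both $|u_0|$ and $|u_m|$ are at least $L$, and each other $u_j$ either equals $e_1$ or lies off the $e_1$ axis.

One of the increments has length at least $n/(m+1)$. Bound its factor by $C((m+1)/n)^{pd/2}$, and sum freely over the other $m$ increments. Each increment with $0<j<m$ gives a factor $K_\theta$. At least one of $u_0,u_m$ is summed over, and each that is gives
\[
\sum_{|u|\ge L}G(u)^p\le C\sum_{t\ge L}t^{-(p-1)d/2}\le C/L.
\]
The double sum is thus at most $CL^{-1}n^{-pd/2}\sum_m(m+1)^{1+pd/2}\kappa^m$. This proves \eqref{eq:Lp}.

The variable $\xi=\overline W/G(y)$ has mean one, and $\E\xi^p\le1+C/L$ by \eqref{eq:Lp} and \eqref{eq:lclt}. The function $t^p-1-p(t-1)$ is nonnegative on $[0,\infty)$ and bounded away from zero on $[0,1/2]$. Hence $\bP(\xi\le1/2)\le C/L\le C\psi(\delta)$.

Finally, let $\Sigma$ be the sum of $|\log Y_v|$ over the at most $2L^{d+1}$ outer vertices. Then $\E\Sigma\le C(\log\frac1\delta)^{1/2}$, so $\bP(\Sigma>\frac12\log\frac1\delta)\le C\psi(\delta)$. Outside these two events,
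\[
W(0,y)\ge e^{-\Sigma}\,\overline W\ge c\sqrt\delta\,n^{-d/2}>\delta n^{-d/2}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:weak}
The sequence $a(n)=\sum_{|y|=n}W(0,y)$ is almost surely bounded away from $0$ and $\infty$.
\end{corollary}

\begin{proof}
It is a strictly positive martingale, so it has a finite limit $a(\infty)$. At least $cn^{d/2}$ terms of the sum satisfy the hypothesis of Lemma \ref{lem:bridge}. By Lemma \ref{lem:avg}, $\bP\{a(n)\le\delta\}\le C\psi(\delta)$ for small $\delta$ and all large $n$. Hence $a(\infty)>0$ almost surely.
\end{proof}

\subsection{Favorable segments}
Given $2\ell$ weights $Y_0,\dots,Y_{2\ell-1}$, put $S_j=\sum_{k<j}\log(qY_k)$ and
\[
A_\ell=\bigl\{|S_j-\mu j|\le\ell^{2/3}\text{ and }S_j\ge\mu j/2\text{ for }0\le j\le2\ell\bigr\}.
\]

\begin{lemma}\label{lem:run}
For large $\ell$, we have $\bP(A_\ell)\ge c\exp\{-2\alpha\mu\ell-\alpha\ell^{2/3}\}$.
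\end{lemma}

\begin{proof}
Tilt the law of each weight by the density $(qY)^\alpha$. Then $S$ is a random walk with drift $\mu>0$ and finite variance. With positive probability, $S_j\ge\mu j/2$ for all $j\ge0$. By Kolmogorov's inequality, the other constraint fails with probability $O(\ell^{-1/3})$. So $A_\ell$ has tilted probability at least $c$. The density of the original law with respect to the tilted one is $e^{-\alpha S_{2\ell}}$, and $S_{2\ell}\le2\mu\ell+\ell^{2/3}$ on $A_\ell$.
\end{proof}

\section{The planted environment}\label{sec:plant}
\subsection{Construction}
Let $D\ge d+2$. Identify $(x,j)\in\Z_{\ge0}^{d+1}\times\{0,1\}$ with the site $\sum_{i\le d+1}x_ie_i+je_D$. We say that it lies in \emph{layer} $j$ at \emph{time} $|x|$. Only paths within these two layers are considered in this section. Such a path changes layers at time $\tau$.

Given $\theta\in\Theta$, the \emph{weight} of a finite path is the product of $Y_v$ over its vertices other than the last, times a factor $\theta_i$ for each $e_i$ step with $i\le d+1$. Among paths from $0$ to a given site $z$, weights are proportional to $Q_{0,z}$-probabilities. A path from $0$ \emph{arrives at time $s$} if its last vertex is its only vertex at time $s$. Its weight is then measurable with respect to $\cF_s$, the $\sigma$-algebra of the weights at times less than $s$. The total weight of the paths that arrive at time $s$ in layer $0$ is the variable $a(s)$ of Corollary \ref{cor:weak}.

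Let $n_i=\exp(10^i)$, so that $n_{i+1}=n_i^{10}$. Fix any sequence $(\delta_i)$ with
\begin{equation}\label{eq:delta}
\exp(-i^{2/\gamma})\le\delta_i<1\qquad\text{and}\qquad\sum_i\psi(\delta_i)<\infty.
\end{equation}
In particular, $\delta_i\to0$ and $\delta_i=n_i^{-o(1)}$. Let $i_*$ be a large integer.

For each $\theta$ and $\w$, we define stages $i=i_*,i_*+1,\dots$ recursively. Put $s_{i_*-1}=0$ and $m_{i_*-1}=0$. Stage $i_*$ is \emph{active}, with $t_{i_*}=\lfloor n_{i_*}\rfloor$. A stage $i>i_*$ is active if stage $i-1$ is active and
\begin{equation}\label{eq:t}
t_i:=\lfloor\delta_i^4\,m_{i-1}\rfloor\in[n_i^{0.99},n_i^{1.01}].
\end{equation}
At an active stage, round $t_i\theta$ by a fixed Borel rule to a site $x_i$ with $|x_i|=t_i$ and $\|x_i-t_i\theta\|\le1$. Set
\begin{equation}\label{eq:ell}
\ell_i=\Bigl\lceil\frac1{2\mu}\log\bigl(n_{i+1}\,t_i^{d/2-1}\bigr)\Bigr\rceil,\qquad s_i=t_i+2\ell_i.
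\end{equation}
The $i$th \emph{segment} and its \emph{midpoint} are
\[
I_i=\{(x_i+je_1,1):0\le j<2\ell_i\},\qquad z_i=(x_i+\ell_ie_1,1).
\]
Finally, $m_i$ is the total weight of the paths that arrive at time $s_i$ and visit $z_i$. We have $c\log n_i\le\ell_i\le C\log n_i$, and $s_i\le n_i^{1.02}$ if $i_*$ is large.

At an active stage, let $L_i^\theta$ be $\bP(A_{\ell_i})^{-1}$ times the indicator that the weights along $I_i$ satisfy $A_{\ell_i}$. At an inactive stage, let $L_i^\theta=1$. Let $\cG_i$ be generated by the weights at times less than $n_i^{1.02}$. Whether stage $i$ is active, and the set $I_i$, are determined by $\cG_{i-1}$. The weights at times in $[n_i^{0.99},n_i^{1.02})$ are independent of $\cG_{i-1}$. Hence $L_i^\theta$ is $\cG_i$-measurable and $\E[L_i^\theta\,|\,\cG_{i-1}]=1$.

Let $\Ph_\theta$ be the law on $\Omega$ with density $\prod_{j=i_*}^iL_j^\theta$ on each $\cG_i$. The weights outside the two layers keep their i.i.d.\ law and are independent of the rest. Thus, under $\Ph_\theta$ and given $\cF_{s_{i-1}}$, the weights on an active segment $I_i$ are conditioned on $A_{\ell_i}$. All other weights at times in $[s_{i-1},s_i)$ are independent of these and have their original i.i.d.\ law. The weights of layer $0$ are i.i.d.\ under $\Ph_\theta$, since the $L_i^\theta$ still have conditional mean one when all of layer $0$ is given. Put
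\[
\Ph=\int_\Theta\Ph_\theta\,d\theta,
\]
where $d\theta$ is the uniform probability measure on $\Theta$.

\subsection{Absolute continuity}

\begin{proposition}\label{prop:ac}
If $i_*$ is large, then $\Ph\ll\bP$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:run}, \eqref{eq:ell}, $\alpha\le3/2$, and $d\ge1000$,
\[
L_i^\theta\le n_i^{\frac32(10+0.505d)+1}\le n_i^{0.78d}.
\]
Hence $\E[L_i^\theta L_i^{\theta'}\,|\,\cG_{i-1}]\le n_i^{0.78d}$ for all $\theta,\theta'$. This conditional expectation equals $1$ unless stage $i$ is active for both tilts and the two segments intersect.

A site $(x,1)$ of the segment built from $\theta$ satisfies $\|x-|x|\theta\|\le1+2\ell_i$ and $|x|\ge n_i^{0.99}$. So the two segments can intersect only if $\|\theta-\theta'\|\le n_i^{-0.98}$. For independent uniform tilts, this has probability at most $Cn_i^{-0.98(d-1)}$.

Split according to the last index $i$ at which $\|\theta-\theta'\|\le n_i^{-0.98}$, and use $\prod_{j\le i}n_j\le n_i^{10/9}$. For every $k$ we obtain
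\[
\E\Bigl[\Bigl(\int_\Theta\prod_{j=i_*}^kL_j^\theta\,d\theta\Bigr)^2\Bigr]\le1+C\sum_{i\ge i_*}n_i^{0.87d-0.98(d-1)}<\infty.
\]
The densities of $\Ph$ on the $\cG_k$ thus form an $L^2(\bP)$-bounded martingale.
\end{proof}

\subsection{Partition functions in the planted environment}
At an active stage, define the following total weights.
\begin{itemize}
\item $U_i$: paths from $0$ to $z_i$ that visit $z_{i-1}$.
\item $V_i$: paths from $0$ to $z_i$ that miss $z_{i-1}$.
\item $V_i'$: paths from $0$ to $z_i$ with $\tau\ge t_i/2$.
\item $r_i$: paths that arrive at time $s_i$ in layer $1$ and miss $z_i$.
\end{itemize}
At stage $i_*$, every path counts as missing $z_{i_*-1}$, and $r_{i_*-1}=0$. Since $s_{i-1}<t_i/2$, we have $V_i'\le V_i$. Let $\lambda_i=t_i^{-d/2}e^{S_{\ell_i}}$, where $S$ is computed from the weights along $I_i$. Let $B_i$ be the event that stage $i$ is active and
\begin{gather}
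\delta_im_{i-1}\lambda_i\le U_i\le\delta_i^{-1}m_{i-1}\lambda_i,\qquad
\delta_it_i\lambda_i\le V_i'\le V_i\le\delta_i^{-1}t_i\lambda_i,\label{eq:UV}\\
n_{i+1}^{0.995}\le m_i\le n_{i+1}^{1.005},\qquad r_i\le n_i^2.\label{eq:mr}
\end{gather}
Then $B_i\in\cF_{s_i}$. Put $B_{i_*-1}=\Omega$.

\begin{lemma}\label{lem:stage}
Fix $a_0\in(0,1)$. There is $C=C(a_0)$ such that the following holds if $i_*$ is large. For all $\theta\in\Theta$ and $i\ge i_*$, on the event $B_{i-1}\cap\{a_0\le a(s_{i-1})\le1/a_0\}$,
\[
\Ph_\theta(B_i^c\,|\,\cF_{s_{i-1}})\le C\psi(\delta_i).
\]
\end{lemma}

\begin{proof}
Stage $i$ is active, by \eqref{eq:mr} and \eqref{eq:delta}. Abbreviate $t=t_i$, $\ell=\ell_i$, $\delta=\delta_i$, $\lambda=\lambda_i$, $s=s_{i-1}$, and $m=m_{i-1}$. We have
\[
s\le t^{1/4},\qquad r_{i-1}\le t,\qquad m\le2\delta^{-4}t,\qquad 1\le\frac{e^{2\mu\ell}}{n_{i+1}t^{d/2-1}}\le C.
\]
The quantities $\delta^{-1}$, $\ell$, and $e^{\ell^{2/3}}$ are all $n_i^{o(1)}$.

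\smallskip
\emph{Upper bounds.} Let $\overline\E$ be the conditional expectation under $\Ph_\theta$ given $\cF_s$ and the weights on $I_i$. The remaining weights at times in $[s,s_i)$ are independent with mean one. Index the sites of $I_i$ by $0\le j<2\ell$. A path meets $I_i$ in an interval of indices.

Consider a family of paths arriving at time $s$, with total weight $b_0$ in layer $0$ and $b_1$ in layer $1$. Extend them in all possible ways until they first meet $I_i$, at a given index $j$. A path in layer $0$ has at most $2t$ choices of when to change layers. By \eqref{eq:lclt}, the extensions have expected total weight at most
\begin{equation}\label{eq:entry}
C(b_1+tb_0)\,t^{-d/2}.
\end{equation}
Going on from index $j\le\ell$ to $z_i$ multiplies the weight by $e^{S_\ell-S_j}\le e^{S_\ell}e^{-\mu j/2}$. Sum over $j$, first with $(b_0,b_1)=(0,m)$ and then with $(b_0,b_1)=(a(s),r_{i-1})$. This gives
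\[
\overline\E U_i\le Cm\lambda,\qquad\overline\E V_i\le Ct\lambda.
\]

If a path through $z_i$ last meets $I_i$ at index $j\ge\ell$, its part on $I_i$ from $z_i$ onward contributes the factor $q^{-1}e^{S_{j+1}-S_\ell}$. The continuations from there to time $s_i$ have expected total weight at most one. Hence
\[
\overline\E m_i\le C(m+t)\,t^{-d/2}\,\ell\,e^{2\mu\ell+\ell^{2/3}}\le n_{i+1}^{1.001}.
\]

Among the paths counted by $r_i$, those that avoid $I_i$ have expected total weight at most $m+r_{i-1}+2ta(s)\le C(m+t)$. The others meet $I_i$ in at most $\ell$ sites, because they miss $z_i$. By \eqref{eq:entry}, their expected total weight is at most
\[
C(m+t)\,t^{-d/2}\,\ell^2e^{\mu\ell+2\ell^{2/3}}\le m+t,
\]
where we used $e^{\mu\ell}\le Cn_i^5t^{d/4}$. So $\overline\E r_i\le C(m+t)\le n_i^{1.02}$.

By Markov's inequality, all upper bounds in \eqref{eq:UV} and \eqref{eq:mr} hold outside an event of conditional probability at most $C\delta+Cn_i^{-c}\le C\psi(\delta)$.

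\smallskip
\emph{Lower bounds.} We keep only paths that enter $I_i$ at its first site $(x_i,1)$. For every $x\in\Z_{\ge0}^{d+1}$ with $|x|=s$,
\[
\|x_i-x-(t-s)\theta\|\le1+s\le\sqrt{t-s}.
\]
No weight at a time in $[s,t)$ is conditioned. So Lemma \ref{lem:bridge} applies to the displacement $x_i-x$.

For $i>i_*$, the ratio $U_i/(me^{S_\ell})$ is at least a convex combination of the layer $1$ partition functions $W(x,x_i)$, with $\cF_s$-measurable coefficients. By Lemmas \ref{lem:bridge} and \ref{lem:avg}, $U_i\ge\delta m\lambda$ outside an event of conditional probability at most $C\psi(\delta)$. For $i=i_*$, both sides vanish.

Next fix an integer $k\in[t/2,t)$. The total weight of the paths from $(x,0)$ to $(x_i,1)$ that change layers at time $k$ equals $W^k(x,x_i)\,\overline Y^{k,x}$. Here $W^k$ uses the layer $0$ weights before time $k$ and the layer $1$ weights from time $k$ on, so it has the law of $W$. The factor $\overline Y^{k,x}$ is a convex combination of the layer $0$ weights at time $k$, with coefficients independent of those weights. By Lemma \ref{lem:avg} and $\E|\log Y|<\infty$, it is at most $\sqrt\delta$ with probability at most $C\psi(\delta)$. Together with Lemma \ref{lem:bridge}, this gives
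\[
\Ph_\theta\bigl(W^k(x,x_i)\,\overline Y^{k,x}\le\delta t^{-d/2}\,\big|\,\cF_s\bigr)\le C\psi(\delta).
\]
There are at least $t/3$ values of $k$, and $a(s)\ge a_0$. So $V_i'/(te^{S_\ell})$ is at least $a_0/3$ times a convex combination of these products, again with $\cF_s$-measurable coefficients. By Lemma \ref{lem:avg}, $V_i'\ge\delta t\lambda$ outside an event of conditional probability at most $C\psi(\delta)$.

When this last bound holds, extending straight along $I_i$ gives
\[
m_i\ge V_i'\,e^{S_{2\ell}-S_\ell}\ge\delta\,t^{1-d/2}e^{2\mu\ell-\ell^{2/3}}\ge n_{i+1}^{0.995}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:chain}
If $i_*$ is large, then the event $\bigcap_{i\ge i_*}B_i$ has positive probability under $d\theta\,\Ph_\theta(d\w)$. On this event, for all $i>i_*$,
\begin{equation}\label{eq:chain}
Q_{0,z_i}(\text{the path misses }z_{i-1})\le\delta_i^2\qquad\text{and}\qquad Q_{0,z_i}(\tau\ge t_i/2)\ge\delta_i^6/3.
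\end{equation}
\end{proposition}

\begin{proof}
Under the joint law, layer $0$ is i.i.d.\ and independent of $\theta$. By Corollary \ref{cor:weak}, there is $a_0$, independent of $i_*$, such that $a_0\le a(n)\le1/a_0$ for all $n$ with probability at least $1/2$. Consider the first $i$ at which $B_i$ fails. Lemma \ref{lem:stage} shows that $\bigcap_iB_i$ has probability at least $1/2-C\sum_{i\ge i_*}\psi(\delta_i)$, which is positive for large $i_*$.

By \eqref{eq:UV} and \eqref{eq:t}, the two probabilities in \eqref{eq:chain} satisfy
\[
\frac{V_i}{U_i+V_i}\le\frac{t_i}{\delta_i^2m_{i-1}}\le\delta_i^2,\qquad\frac{V_i'}{U_i+V_i}\ge\frac{\delta_i^2t_i}{m_{i-1}+t_i}\ge\frac{\delta_i^6}3.\qedhere
\]
\end{proof}

\section{Extremal Gibbs-DLR measures in high dimensions}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:slow}]
Let $E_f$ be the set of environments in which a measure as in the statement exists. It is universally measurable; see Appendix \ref{app:meas}.

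Put $N_i=\lfloor\sqrt{n_i}\rfloor$. Choose $1\le i_1<i_2<\cdots$ with $f(N_{i_j})\le\exp(-7j^{2/\gamma})$. Let $\delta_{i_j}=\exp(-j^{2/\gamma})$, and let $\delta_i=\exp(-i^{2/\gamma})$ for all other $i$. Then \eqref{eq:delta} holds and $f(N_{i_j})\le\delta_{i_j}^7$.

Work on the event of Proposition \ref{prop:chain}. Given that a path with law $Q_{0,z_k}$ visits $z_l$, its part up to $z_l$ has law $Q_{0,z_l}$. By \eqref{eq:chain}, for $k>i\ge i_*$,
\[
Q_{0,z_k}(\text{the path visits all of }z_i,\dots,z_k)\ge1-\sum_{l>i}\delta_l^2.
\]
Take a limit point as $k\to\infty$. By \ref{G1} it is a Gibbs-DLR measure, and it almost surely visits all but finitely many $z_i$. By \ref{G3}, some $\Pi\in\ext\DLR^\w$ has the same property.

Under $\Pi$ the path takes exactly one $e_D$ step, and the probability of visiting $z_i$ tends to one. Since $t_i/2>N_i$, the Gibbs property and \eqref{eq:chain} give $\Pi(\tau>N_i)\ge\delta_i^6/6$ for all large $i$. Hence, for large $j$,
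\[
\frac{\Pi(\tau>N_{i_j})}{f(N_{i_j})}\ge\frac1{6\delta_{i_j}}\longrightarrow\infty.
\]
This shows that $\Ph(E_f)>0$. By Proposition \ref{prop:ac}, $\bP(E_f)>0$.

Suppose that $\w'$ differs from $\w$ at finitely many sites. Reweight a measure in $\DLR^\w$ by $\exp\{\beta\sum_n(\w'_{X_n}-\w_{X_n})\}$ and normalize. The result lies in $\DLR^{\w'}$. The density is bounded away from $0$ and $\infty$, so tail triviality and the properties defining $E_f$ are preserved. Thus $E_f$ is invariant under finite modifications, and Kolmogorov's zero-one law gives $\bP(E_f)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let
\[
\cT^\w=\{\Pi\in\ext\DLR^\w:\Pi(\tau<\infty)=1\}.
\]
Call a countable family of $\bP$-measurable nonnegative random sequences $\varphi(\w,n)$ a \emph{rate family} if each of them tends to $0$ for every $\w$. Say that it \emph{controls} $\w$ if every $\Pi\in\cT^\w$ satisfies $\Pi(\tau>n)\le\varphi(\w,n)$ for all $n$, for some member $\varphi$. By Lemma \ref{lem:rate}, there is a deterministic $f\to0$ such that, almost surely, every member is eventually bounded by $f$. Theorem \ref{thm:slow}, applied to this $f$, shows that
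\begin{equation}\label{eq:nocontrol}
\text{a rate family controls only a $\bP$-null set of environments.}
\end{equation}

(a) Let $\varphi_k(\w,n)$ be the supremum of $\Pi(\tau>n)$ over those $\Pi\in\cT^\w$ with $\Pi(\tau\le k)\ge1/2$, where $\sup\varnothing=0$. Replace $\varphi_k(\w,\cdot)$ by $0$ whenever it does not tend to $0$. This gives a rate family, which controls every $\w$ for which no replacement was made. By \eqref{eq:nocontrol}, for almost every $\w$ there are $k\in\N$, $\varepsilon>0$, and measures $\Pi_n\in\cT^\w$ with
\[
\Pi_n(\tau\le k)\ge1/2\qquad\text{and}\qquad\Pi_n(\tau>n)\ge\varepsilon.
\]
Any limit point $\Pi$ satisfies $\Pi(\tau\le k)\ge1/2$ and $\Pi(\tau=\infty)\ge\varepsilon$. By \ref{G2}, it is not extremal.

(b) Suppose that $\ext\DLR^\w$ is a union of compact sets $H_j$, $j\in\N$. By \ref{G2}, an extremal measure gives $\{\tau<\infty\}$ probability $0$ or $1$. So $\cT^\w$ is the union of the compact sets $H_j\cap\{\Pi:\Pi(\tau\le k)\ge1/2\}$. By Lemma \ref{lem:exhaust}, one rate family controls almost every $\w$ for which $\cT^\w$ is $\sigma$-compact. By \eqref{eq:nocontrol}, these environments form a null set.
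\end{proof}

\section{Extremal Gibbs-DLR measures in two dimensions}\label{sec:2d}
We now turn to the model of Section \ref{sec:2dresult}. The following inequality replaces planar monotonicity.

\begin{lemma}\label{lem:cross}
For $t<n$, $x<x'$, and $y\le y'$,
\[
Z_{t,n}(x,y')\,Z_{t,n}(x',y)\le\Gamma\,Z_{t,n}(x,y)\,Z_{t,n}(x',y').
\]
\end{lemma}

\begin{proof}
Let $\pi$ go from $x$ to $y'$ and let $\pi'$ go from $x'$ to $y$. Call $j$ a \emph{switching time} if $\pi'_{j+1}-\pi_j$ and $\pi_{j+1}-\pi'_j$ both lie in $\{0,\dots,R\}$. The first $j$ with $\pi_{j+1}\ge\pi'_{j+1}$ is a switching time, because both numbers then lie between $\pi'_{j+1}-\pi'_j$ and $\pi_{j+1}-\pi_j$.

Exchange the parts of the two paths after the first switching time. The new pair has the same first switching time, so this map is injective. It preserves the product of the vertex weights and changes only two edges. The weight of the pair thus changes by a factor of at most $e^{4M}$.
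\end{proof}

We record a consequence of mutual singularity. At a given time $t$, call $x$ an \emph{$\varepsilon$-point for $h$ against $g$} if $h(t,x)>0$ and $g(t,x)\le\varepsilon h(t,x)$. Under the measure $h$, the ratio $g(t,X_t)/h(t,X_t)$ is a nonnegative supermartingale. It tends to $0$ if the two measures are mutually singular. In that case $\varepsilon$-points exist at all large times.

Suppose that $h\preceq g$ and $\Gamma\varepsilon^2<1$. Let $x$ be an $\varepsilon$-point for $h$ against $g$, and let $x'$ be one for $g$ against $h$ at the same time. Then
\begin{equation}\label{eq:left}
x<x'.
\end{equation}
Indeed, $x'\le x$ would give $h(t,x)g(t,x')\le\Gamma h(t,x')g(t,x)\le\Gamma\varepsilon^2h(t,x)g(t,x')$.

\begin{proof}[Proof of Theorem \ref{thm:2d}]
The relation $\preceq$ is reflexive. It is preserved under limits, and under taking barycenters in either argument.

\smallskip
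\emph{Total order.} Let $h$ be extremal. By \ref{G2}, there is a sequence $(y_n)$ with
\[
h(t,x)=\lim_{n\to\infty}Z_{t,n}(x,y_n)/Z_{0,n}(0,y_n)\qquad\text{for all }0\le x\le Rt.
\]
Let $(y_n')$ be such a sequence for another extremal $g$. If $y_n\le y_n'$ infinitely often, Lemma \ref{lem:cross} gives $h\preceq g$. Otherwise it gives $g\preceq h$.

Distinct extremal measures are mutually singular. Given two or three of them, at a large time each has a site that is an $\varepsilon$-point for it against all the others. By \eqref{eq:left}, they cannot form a cycle under $\preceq$. Hence $\preceq$ is antisymmetric and transitive on the extremal measures.

\smallskip
\emph{Closedness.} Let $h_n$ be extremal and let $h_n\to h$. Pass to a monotone subsequence. Using the reflection $x\mapsto Rt-x$ if necessary, we may assume that it is nonincreasing. Then $h\preceq h_n$ for every $n$. Let $\nu$ be a probability measure on the extremal measures with barycenter $h$.

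We claim that $g\preceq h_n$ for $\nu$-almost every $g$. Suppose instead that the set of $g$ violating this has mass $b>0$, and let $h'$ be the barycenter of $\nu$ conditioned on that set. Then $h_n\preceq h'$ and $h'\le h/b$. By \ref{G3}, $h'$ and $h_n$ are mutually singular. Choose a path along which $h_n>0$, $h'/h_n\to0$, and $h/h_n$ is bounded by some $A<\infty$. Almost every path under $h_n$ will do.

Fix a small $\varepsilon>0$. At a large time $t$, the position $x$ of this path is an $\varepsilon$-point for $h_n$ against $h'$. Let $x'$ be an $\varepsilon$-point for $h'$ against $h_n$. By \eqref{eq:left}, $x<x'$. Since $h\preceq h_n$,
\[
0<h(t,x')\,h_n(t,x)\le\Gamma\,h(t,x)\,h_n(t,x')\le\Gamma A\varepsilon b^{-1}\,h_n(t,x)\,h(t,x').
\]
This is impossible for small $\varepsilon$, and the claim follows. Letting $n\to\infty$ gives $g\preceq h$ for $\nu$-almost every $g$.

Suppose that $\nu$ is not a point mass. Splitting it over two disjoint sets gives $h=bh^1+(1-b)h^2$, where $0<b<1$, the measures $h^1$ and $h^2$ are mutually singular, and both satisfy $h^k\preceq h$. For $\varepsilon<1$ and a large time $t$, let $x^1$ and $x^2$ be $\varepsilon$-points for $h^1$ and $h^2$ against each other. They are distinct, and after relabeling we may assume $x^1<x^2$. Since $h^2\preceq h$,
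\begin{align*}
\min\{b,1-b\}\,h^2(t,x^2)\,h^1(t,x^1)&\le h^2(t,x^2)\,h(t,x^1)\\
&\le\Gamma\,h^2(t,x^1)\,h(t,x^2)\le\Gamma\varepsilon\,h^1(t,x^1)\,h^2(t,x^2).
\end{align*}
This is again impossible for small $\varepsilon$. So $\nu$ is a point mass and $h$ is extremal.
\end{proof}

\appendix
\section{Measurability}\label{app:meas}
The Gibbs equations are countably many continuous conditions on $(\w,\Pi)$. By \ref{G2} and backward martingale convergence, a Gibbs-DLR measure is extremal exactly when
\[
\lim_{n\to\infty}\sum_{|y|=n}\Pi(X_n=y)\,|Q_{0,y}(A)-\Pi(A)|=0
\]
for each cylinder event $A$. So $\{(\w,\Pi):\Pi\in\ext\DLR^\w\}$ is Borel. Projections of Borel sets are analytic, hence universally measurable \cite[Theorem 21.10]{Kec}. This covers the event $E_f$ and the suprema in Section \ref{sec:proofs}.

\begin{lemma}\label{lem:exhaust}
There is a rate family that controls $\bP$-almost every $\w$ for which $\cT^\w$ is $\sigma$-compact.
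\end{lemma}

\begin{proof}
Let $(O_k)_{k\in\N}$ be a base for the topology of the space of path measures. For $J\subset\N$, put $\cT^\w_J=\cT^\w\setminus\bigcup_{j\in J}O_j$ and
\[
\varphi_{J,k}(\w,n)=\sup\{\Pi(\tau>n):\Pi\in O_k\cap\cT_J^\w\}.
\]
This is universally measurable in $(\w,J)$. It therefore remains $\bP$-measurable when a $\bP$-measurable $J(\w)$ is substituted.

Define random sets $J_\zeta$ for countable ordinals $\zeta$ as follows. Let $J_0=\varnothing$, take unions at limit ordinals, and let
\[
J_{\zeta+1}=J_\zeta\cup\{k:\varphi_{J_\zeta,k}(\w,n)\to0\}.
\]
Each $J_\zeta$ is $\bP$-measurable. The nondecreasing function $\zeta\mapsto\sum_k2^{-k}\bP(k\in J_\zeta)$ cannot increase strictly at every countable ordinal. Hence there is a deterministic countable ordinal $\chi$ with $J_{\chi+1}=J_\chi$ almost surely.

Take $\w$ for which this equality holds and $\cT^\w$ is $\sigma$-compact. The set $\cT^\w$ is a $G_\delta$, by \ref{G1} and lower semicontinuity of $\Pi\mapsto\Pi(\tau<\infty)$. So its relatively closed subset $\cT^\w_{J_\chi}$ is Polish. Suppose that this subset is nonempty. By the Baire category theorem, some nonempty set $O_k\cap\cT^\w_{J_\chi}$ is contained in a compact subset of $\cT^\w$. On that compact set, the continuous functions $\Pi\mapsto\Pi(\tau>n)$ decrease to $0$, and they do so uniformly by Dini's theorem. Then $k\in J_{\chi+1}\setminus J_\chi$, a contradiction.

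So $\cT^\w_{J_\chi}$ is empty. Every $\Pi\in\cT^\w$ therefore lies in $O_k\cap\cT^\w_{J_\zeta}$ for some $\zeta<\chi$ and some $k\in J_{\zeta+1}\setminus J_\zeta$. The required family consists of the sequences $\varphi_{J_\zeta,k}$ with $\zeta<\chi$ and $k\in\N$, each replaced by $0$ when it does not tend to $0$.
\end{proof}

\section{Auxiliary results}\label{app:aux}

\begin{lemma}\label{lem:avg}
Let $\xi_1,\dots,\xi_N$ be nonnegative random variables with $P(\xi_j\le2\delta)\le\varepsilon$ for all $j$, where $\delta>0$. If $w_j\ge0$ are constants with sum one, then $P(\sum_jw_j\xi_j\le\delta)\le2\varepsilon$.
\end{lemma}

\begin{proof}
On the event in question, $\sum_jw_j\mathbf 1\{\xi_j\le2\delta\}\ge1/2$. Apply Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:rate}
Let $(\varphi_k(n))_{n\ge1}$, $k\in\N$, be random sequences that tend to $0$ almost surely. There is a deterministic positive $f$ with $f(n)\to0$ such that, almost surely, for each $k$ we have $\varphi_k(n)\le f(n)$ for all large $n$.
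\end{lemma}

\begin{proof}
Choose $N_1<N_2<\cdots$ with $P(\max_{k\le j}\sup_{n\ge N_j}\varphi_k(n)>1/j)\le2^{-j}$. Let $f=1/j$ on $[N_j,N_{j+1})$ and $f=1$ before $N_1$. Apply the Borel--Cantelli lemma.
\end{proof}

\end{document}
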